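# Twistless KAM tori with slow rotators

Claude

*Autonomous unpublished manuscript*

**Abstract:** *At fixed temperature the KAM threshold of the Thirring model is controlled by the logarithm $L$ of the largest ratio of the inertia moments. For $l\ge3$ rotators the threshold valid for all analytic potentials has exact order $L^{-(l-1)/2}$. For two rotators it can be taken independent of the moments.*

*Keywords: KAM, invariant tori, Lindstedt series, adiabatic invariants, converse KAM*

Using Eliasson's method [E], Gallavotti proved in [G] that the Lindstedt series for a system of rotators converges for $|\varepsilon|<cJ_1C_0^{-2}$. Here $J_1$ is the smallest inertia moment and $C_0$ is the diophantine constant; the other moments do not enter. The auxiliary assumptions of [G] were later removed, see [GG], [GM]. A recent account, extending to infinitely many rotators, is [CGP].

This uniformity holds at a fixed rotation vector, so that a heavy rotator carries a large energy. If all the energies are of order one, the heavy rotators are slow, and the bound is then at most of the order of the ratio of the smallest moment to the largest. I shall replace this ratio by a negative power of its logarithm, and show that the power obtained is the right one.

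The hamiltonian is that of the Thirring model, [T]:

$$H=\tfrac12J^{-1}A\cdot A+\varepsilon f(\alpha),\qquad A\in\mathbb R^l,\ \alpha\in\mathbb T^l,\ l\ge2,\tag{1}$$

where $J$ is diagonal with entries $0<J_1\le\dots\le J_l$. Put $\delta_j=J_j^{-1/2}$ and

$$|\nu|=\sum_j|\nu_j|,\qquad |\nu|_J=\sum_j\delta_j|\nu_j|,\qquad \|F\|_s=\sum_\nu|F_\nu|e^{s|\nu|}.\tag{2}$$

For vectors and matrices we add the norms of the entries. Brackets $\langle\cdot\rangle$ denote means over the angles, and $\partial_\omega=\omega\cdot\partial$. The potential is real, with $\|f\|_\xi\le1$ for a fixed $\xi>0$.

We describe the rotation vector $\omega$ by two diophantine constants, for a fixed $\tau>0$:

$$C_0|\omega\cdot\nu|\ge|\nu|^{-\tau},\qquad |\omega\cdot\nu|\ge\gamma\,|\nu|_J\,|\nu|^{-\tau-1},\qquad 0\ne\nu\in\mathbb Z^l.\tag{3}$$

The first inequality implies the second with $\gamma=J_1^{1/2}/C_0$. When slow rotators are present, $\gamma$ can be far larger than this. Constants called $c,C$ are positive and depend only on $l,\tau,\xi$.

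**Theorem 1.** *There are $c,C_*$ with the following properties. Let $\omega$ satisfy (3) and let $R\ge\max(2,\gamma C_0J_1^{-1/2})$. Let $\gamma_*$ be the minimum of $|\omega\cdot\nu|/|\nu|_J$ for $0<|\nu|\le C_*\log R$.*

*(i) For real $\varepsilon$ with*

$$|\varepsilon|<\varepsilon_1=c\,\min(\gamma^2,\gamma^{3/2}\gamma_*^{1/2})\tag{4}$$

*there is an invariant torus $\alpha=\psi+h(\psi;\varepsilon)$, $A=J(\omega+\partial_\omega h)$, on which $\dot\psi=\omega$. It is a Lagrangian graph over the angles. The function $h$ is real analytic in $(\psi,\varepsilon)$, has zero mean, and vanishes at $\varepsilon=0$.*

*(ii) The Taylor series of $h$ in $\varepsilon$, which is the Lindstedt series, converges for complex $\varepsilon$ with*

$$|\varepsilon|<\varepsilon_0=c\,\gamma^2R^{-1/2}.\tag{5}$$

*Its sum is holomorphic and bounded by $1$ for $\psi$ in a strip whose width is a fraction of $\xi$ depending only on $l$.*

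The choice $\gamma=J_1^{1/2}/C_0$, $R=2$ gives back the radius $cJ_1C_0^{-2}$ of [G]. If $R=\gamma C_0J_1^{-1/2}$ is large, that radius equals $c\gamma^2R^{-2}$, and (5) improves it by a factor $R^{3/2}$. Moreover (3) and (4) give

$$\varepsilon_1\ge c\,\gamma^2(\log R)^{-(\tau+1)/2},$$

so on the real axis the family of tori continues much further.

To count the tori we use the Gibbs probability $\mathbb P$, proportional to $e^{-H}dA\,d\alpha$. Under $\mathbb P$ the variables $p_j=\delta_jA_j$ are standard gaussians, independent of each other and of $\alpha$. Put $L=1+\log(J_l/J_1)$.

**Theorem 2.** *Let $0<|\varepsilon|\le e^{-1}$ and $L_\varepsilon=\min(L,\log|\varepsilon|^{-1})$. Set $\mathcal N=L^{l-1}+L_\varepsilon^l$ if $l\ge3$, and $\mathcal N=L_\varepsilon^2$ if $l=2$. Then*

$$\mathbb P\big(\text{complement of the tori of Theorem 1 with }\tau=l\big)\le C\,(\varepsilon^2\mathcal N)^{1/4}.\tag{6}$$

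For the converse let $d=l-1\ge2$, and let $F_n$ be the Fejér kernel of degree $n$ with mean $1$. Define

$$f_n=a_0\cos\alpha_1\cos\alpha_l+\mu\prod_{j=1}^dF_n(\alpha_j),\qquad a_0=\tfrac12e^{-2\xi},\quad\mu=\tfrac12e^{-dn(\xi+2)}.\tag{7}$$

This is an even trigonometric polynomial, as in [G], and $\|f_n\|_\xi\le1$.

**Theorem 3.** *Let $l\ge3$. For every $\varrho>0$ there is $M_0=M_0(\varrho,l,\xi)$ such that the following holds. Suppose that*

$$f=f_n,\qquad J_1=\dots=J_d=1,\qquad J_l\ge\mu^{-8},\qquad M_0\,n^{-d/2}\le\varepsilon\le1/M_0.$$

*Then the union of all invariant Lagrangian graphs of class $C^2$ has outer probability at most $\varrho$.*

Given a large $J_l$, the largest admissible $n$ is comparable with $L$. Hence for $l\ge3$ and $\varepsilon\to0^+$:

* if $\varepsilon^2L^{l-1}\to0$, the tori have probability tending to $1$, uniformly in the potential and the moments;
* if $\varepsilon^2L^{l-1}\to\infty$, there are potentials and moments for which their probability tends to $0$.

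For $l=2$ the bound (6) is at most $C(|\varepsilon|\log|\varepsilon|^{-1})^{1/2}$, whatever the moments. For bounded $L$ it is the classical bound $C|\varepsilon|^{1/2}$ of [N1], [P].

Tori with several time scales go back to Arnold [A], whose perpetual adiabatic invariance underlies the case $l=2$. They are studied in [CP], [HLY], [QLY], where each scale has its own integrable part and the remainder is small compared with the slowest one. In (1) the whole interaction may be exponentially larger than the slow frequencies. Related problems are whiskered tori with three time scales, [GGM], and particle systems whose interactions decay together with the masses, [DFP]. I know of no earlier determination of the threshold as a function of the mass ratio.

The proof uses Kolmogorov's iteration [K]. From averaging theory, [A], [N2], it borrows the idea of leaving terms that depend on slow angles in the normal form. That passage through resonances spoils adiabatic invariants is well known, see [NV]. So is the destruction of tori by narrow bumps or resonant harmonics, see [Ma], [B], [CW].

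The following heuristic picture, which the proofs do not use, explains the exponent. A slow angle modulates the fast frequencies by an amount $O(\varepsilon^2)$. The modulation can be kept in the normal form as long as it does not carry the frequencies across a resonance. A resonance of order $K$ has size $e^{-cK}$, and is harmless once this is below a power of $J_1/J_l$. Thus only the orders $K\le CL$ matter. There are at most $l-1$ fast rotators, so these resonances exclude about $L^{l-1}$ slabs of width $\varepsilon^2$.

We turn to the proof of Theorem 1. Put $D_j=\delta_j\partial_{\alpha_j}$, $\omega_j=\delta_jw_j$ and $\kappa=\tau+1$. Then $H=\frac12p\cdot p+\varepsilon f$, with $\dot\alpha_j=\delta_jp_j$ and $\dot p=-\varepsilon Df$.

Divide $p$ and $w$ by $\gamma$, divide $\varepsilon$ by $\gamma^2$, divide all the $\delta_j$ by $\delta_1$, and rescale time accordingly. This reduces us to $\gamma=1$ and $1=\delta_1\ge\dots\ge\delta_l$.

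For small $\eta>0$ let $\mathcal D$ be the set of $w\in\mathbb R^l$ such that

$$\begin{aligned}&|\omega\cdot\nu|\ge|\nu|_J|\nu|^{-\kappa},\qquad|\omega\cdot\nu|\ge R^{-1}|\nu|^{-\kappa}&&(\nu\ne0),\\&|\omega\cdot\nu|\ge C_*\eta^2|\nu|_J&&(0<|\nu|\le C_*\log R).\end{aligned}\tag{8}$$

For (i) it suffices to construct the tori for $w\in\mathcal D$ and real $|\varepsilon|<\eta/2$, whenever $\eta$ is below a constant $\eta_*$.

We also let $w$ be complex, within distance $\frac12K^{-\kappa}$ of $\mathcal D$ in the maximum norm. This changes $\omega\cdot\nu$ by at most $\frac12K^{-\kappa}|\nu|_J$. So the inequalities (8) survive for $|\nu|\le K$, with a factor $\frac12$.

Setting $p=w+P$, we work with hamiltonians

$$E+(w+g(\alpha))\cdot P+\tfrac12Q(\alpha)P\cdot P+a(\alpha)+b(\alpha)\cdot P,\tag{9}$$

with $Q$ symmetric. We call $\|a\|_s+\|b\|_s$ the *error*. Initially $g=b=0$, $Q=1$ and $a=\varepsilon f$.

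We call $g$ *triangular* if each $g_i$ has zero mean and depends only on $\alpha_{i+1},\dots,\alpha_l$; in particular $g_l=0$. Write $\|g\|'_s=\sum_{i,j}\|\partial_jg_i\|_s$. For triangular $g$ this dominates $\|g\|_s$.

The form (9) is preserved by the maps

$$\alpha=\Phi(\psi)=\psi+v(\psi),\qquad P=M(\psi)^{-T}\big(P'+z(\psi)\big),\tag{10}$$

where $v_i=\delta_iy_i$, $M=1+Dy$, $(Dy)_{ij}=D_jy_i$, and $z=\bar z+Du$ with $\bar z$ constant. These maps are canonical, because $M$ is the jacobian of $\Phi$ in the coordinates $\alpha_j/\delta_j$ conjugate to $P_j$.

**Lemma.** *There are constants $C_1,q$ with the following property. Let $0<3\sigma<s\le\xi$, and suppose $2|\omega\cdot\nu|\ge|\nu|_J|\nu|^{-\kappa}$ for $0<|\nu|\le K$. Assume one of the following, for the same range of $\nu$:*

*(I) $g$ is triangular, $\|g\|'_s\le1$, $20\|g\|'_s|\nu|_J\le|\omega\cdot\nu|$ and $\|Q-1\|_s\le\frac14$. In this case put $\rho=1$.*

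*(II) $g=0$ and, for some $\rho\ge1$, one has $\|Q\|_s\le\rho$, $|\langle Q\rangle^{-1}|\le\rho$ and $2\rho|\omega\cdot\nu|\ge|\nu|^{-\kappa}$.*

*Put $B=C_1(\rho/\sigma)^q\ge1$, and suppose that the error is at most $\zeta\le1/B$. Then a map (10) gives a new hamiltonian (9) such that, in the norms of width $s-3\sigma$,*

$$\begin{aligned}&\sigma^{-1}\|v\|,\ \|\partial v\|,\ \|M^{-1}-1\|,\ \|z\|,\ \|g^+-g\|',\ \|Q^+-Q\|\ \le\ B\zeta,\\&\|a^+\|+\|b^+\|\le B\zeta\,(\zeta+e^{-K\sigma}).\end{aligned}\tag{11}$$

*In case (I) $g^+$ is triangular, and it vanishes if $g=b=0$ and $Q=1$. In case (II) $g^+=0$. The construction is holomorphic in parameters, and real for real data.*

The proof is in Appendix A1. Note that in case (I) nothing depends on $R$ or on the small $\delta_j$.

We iterate the Lemma $m\le\infty$ times, starting from a width $s$ and an error at most $\zeta=e^{-t}$. At step $n$, $0\le n<m$, we use

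$$\sigma_n=\frac s{20}(2^{-n}+2^{n-m}),\qquad K_n=\frac{2^nt}{\sigma_n}\le\frac{20t}s\min(4^n,2^m).\tag{12}$$

The $K_n$ increase, and the widths stay above $s/2$.

Let $\bar B=C_1(20\rho/s)^q$ and $\beta=2^{q+1}\bar B\zeta$, and suppose $\beta\le\frac1{20}$. As long as the hypotheses of the Lemma hold, the error before step $n$ is at most

$$\zeta_n=\zeta\,2^{-nq}\beta^{2^n-1}\le\beta^{2^n}.\tag{13}$$

Indeed the constant $B$ of step $n$ is at most $2^{nq}\bar B$. Also $e^{-K_n\sigma_n}=\zeta^{2^n}\le\zeta_n$, and $2\cdot2^{nq}\bar B\zeta_n^2=\zeta_{n+1}$. The quantities in the first line of (11) are at most $\beta^{2^n}$.

The construction has three stages.

*First stage.* We use case (I), with $s=\xi$, $\zeta=\eta$ and complex $|\varepsilon|<\eta$. Then $\beta=C\eta\le\eta^{1/2}$. Let $N_0$ be a large constant, fixed below, and let $m\ge1$ be the least integer with

$$T=2^mt\ge N_0\log R,\qquad t=\log\eta^{-1}.$$

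Step $n$ is performed for $w$ within $\frac12K_n^{-\kappa}$ of $\mathcal D$.

We check the hypotheses. The changes of $Q$ add up to at most $2\beta$. Step $0$ leaves $g=0$, so at all later times

$$\|g\|'\le2\beta^2\le C\eta^2.$$

If $m=1$ there is nothing more to check. If $m\ge2$, then $T<2N_0\log R$, so $K_n\le40\xi^{-1}N_0\log R$. For $C_*$ large, the last inequality in (8) then gives $20\|g\|'|\nu|_J\le|\omega\cdot\nu|$ for $0<|\nu|\le K_n$.

We reach a hamiltonian (9), of width $\xi/2$, with triangular $g$ and error at most $\beta^{2^m}\le e^{-T/2}$.

Call a quantity *moderate* if it is at most $(RT)^C$, with $C$ independent of $N_0$. We have $R\le e^{T/N_0}$ and $T\ge N_0\log2$. So we can fix $N_0$ in such a way that each of the finitely many moderate bounds below is less than $e^{T/100}$. After that we fix $C_*$ and $\eta_*$.

*Second stage.* We remove $g$ by a map (10) with $z=0$. This map need not be close to the identity. Let $\mathcal U(r)$ be the complex domain

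$$|\mathrm{Im}\,\psi_j|<r,\qquad\mathrm{dist}(w,\mathcal D)<r,\qquad\mathrm{dist}(\varepsilon/\eta,[-\tfrac12,\tfrac12])<r.$$

Start with $r=\min(\frac12,\frac\xi8,\frac12K_{m-1}^{-\kappa})$, so that $1/r$ is moderate, and put $y_l=0$.

Suppose that $y_{i+1},\dots,y_l$ have been defined on $\mathcal U(r)$. Suppose also that they are holomorphic and real at real points, that $y_j$ depends only on the angles $\psi_{j+1},\dots,\psi_l$, and that $|\mathrm{Im}\,y_j|\le\xi/8$.

Then $G=g_i\circ\Phi$ is holomorphic on $\mathcal U(r)$, is bounded by $2\beta^2$, and depends only on the angles $\psi_{i+1},\dots,\psi_l$. For real parameters $\Phi$ acts on these angles as a triangular map preserving Lebesgue measure. Hence $\langle G\rangle=0$, and by analytic continuation this holds for all parameters.

Take $K'=Cr^{-2}T$ and define

$$y_i=\sum_{0<|\nu|\le K'}\frac{G_\nu\,e^{\mathrm i\nu\cdot\psi}}{\mathrm i\,\omega\cdot\nu}.$$

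For $|\mathrm{Im}\,\psi_j|<r/2$ and $w$ within $\min(r,\frac12K'^{-\kappa})$ of $\mathcal D$, we have

$$|y_i|\le CR\eta^2r^{-\kappa-l},\qquad|G-\partial_\omega y_i|\le e^{-T}.\tag{14}$$

Since $y_i$ is real at real points, Cauchy's estimate gives $|\mathrm{Im}\,y_i|\le\xi/8$ once $r$ is reduced by a moderate factor. This completes the induction on $i$.

Halve $r$ once more. The matrix $M=1+Dy$ is then moderate. It is triangular with unit diagonal, so its inverse is moderate too. As $Mw=w+\partial_\omega y$, the new hamiltonian has $g=0$ and coefficients

$$\tilde a=a\circ\Phi,\qquad\tilde b=M^{-1}(g\circ\Phi-\partial_\omega y+b\circ\Phi),\qquad\tilde Q=M^{-1}(Q\circ\Phi)M^{-T}.\tag{15}$$

At real points $Q\ge\frac34$. So $\tilde Q$ and its mean are positive definite there, with moderate inverses. After one more moderate reduction of $r$, the matrix $\langle\tilde Q\rangle^{-1}$ is moderate for the complex parameters as well.

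In the norm of width $s=r/2$, the matrix $\tilde Q$ is moderate, and the error is at most a moderate multiple of $e^{-T/2}$.

*Third stage.* We use case (II), with this $s$, with $m=\infty$ and with $\zeta=e^{-T/4}$. Choose a moderate $\rho\ge R$ which is at least twice $\|\tilde Q\|_s$ and twice $|\langle\tilde Q\rangle^{-1}|$. Step $n$ is performed for $w$ within $\min(r,\frac12K_n^{-\kappa})$ of $\mathcal D$, with the $K_n$ of this stage.

The new value $\beta'$ of $\beta$ is at most $e^{-T/5}$. The total change of $Q$ is at most $2\beta'\le1/\rho$. So (II) holds at every step.

By (11) and (13), for $w\in\mathcal D$ the composed maps converge uniformly on the strip of width $s/2$, for bounded momenta and for $\varepsilon$ in a complex neighbourhood of $[-\eta/2,\eta/2]$. In the limit $a=b=0$. Hence the image of $P=0$ is invariant, and $\dot\psi=\omega$ on it.

For real data each $\Phi$ is a diffeomorphism. The limit of the third stage is one also, since its jacobian differs from $1$ by $O(\beta')$. So the torus is a Lagrangian graph.

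Write the torus as $\alpha=\psi+h$, and translate $\psi$ by $-\langle h\rangle$ to make the mean vanish. Then

$$\partial_\omega^2h=-\varepsilon J^{-1}\partial f(\psi+h),\qquad\langle h\rangle=0,\qquad h|_{\varepsilon=0}=0.$$

These conditions determine the Taylor coefficients of $h$ recursively, so they are the Lindstedt coefficients. This proves (i).

For (ii) let $\eta=cR^{-1/2}$ with $c$ small, and fix $w$. The last condition in (8) now follows from the first, because $C_*\eta^2(C_*\log R)^\kappa\le1$.

The restriction to nearly real $\varepsilon$ served two purposes only: to bound $\mathrm{Im}\,y$ and to invert $\langle\tilde Q\rangle$. Repeat the second stage on the whole disk $|\varepsilon|<\eta$, starting from the width $\xi/8$ and merely halving it at each step. By (14), $y$ and $Dy$ are bounded by $CR\eta^2$, which is small. Both requirements are therefore met on the whole disk, and the third stage runs there.

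The final width is a fixed fraction of $\xi$, and $|h|\le C(\eta+R\eta^2+\beta')$. Since $T\ge2\log\eta^{-1}$, this is small enough for the translation by $-\langle h\rangle$ to cost at most half of the width. Theorem 1 is proved.

For Theorem 2 we need the dependence on $w$. Fix a real $\varepsilon$, and number the maps of the three stages consecutively. For real $\alpha$ put $\alpha^0=\alpha$ and $\alpha^{n+1}=\Phi_n^{-1}(\alpha^n)$. By (10) the torus is the graph $p=w+Z(\alpha;w)$, where

$$Z=\sum_{n\ge0}M_0^{-T}(\alpha^1)\cdots M_n^{-T}(\alpha^{n+1})\,z_n(\alpha^{n+1}).\tag{16}$$

For a map of the first or third stage, let $\lambda_n$ bound both the size and the Lipschitz constant of $v_n$, $M_n^{-1}-1$ and $z_n$ on $\mathbb T^l\times\mathcal D$. We use Cauchy's estimate for nearby points and the supremum bound for distant ones.

* In the first stage $\lambda_n\le C\beta^{2^n}(4^nt)^\kappa$, with $t=\log\eta^{-1}$. The sum of these is at most $C\eta t^\kappa$.
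* In the third stage the same argument bounds the sum of the $\lambda_n$ by a moderate multiple of $e^{-T/5}$.

Let $\ell_n$ be the Lipschitz constant of $w\mapsto\alpha^n$. From $\alpha^{n+1}=\alpha^n-v_n(\alpha^{n+1};w)$ we get

$$1+\ell_{n+1}\le(1+\ell_n)/(1-\lambda_n).$$

Thus in the first stage the $\ell_n$, the matrix products in (16) and their Lipschitz constants are all bounded by $C$.

The map of the second stage has $z=0$. Its inverse, computed by back substitution, has a moderate Lipschitz constant, and so does its $M^{-1}$. From then on the same quantities are therefore moderate. Summing (16), and reducing $\eta_*$ if necessary, we obtain in the maximum norm

$$\sup|Z|+\mathrm{Lip}_wZ\le C\eta t^\kappa+e^{-T/10}\le\tfrac12.\tag{17}$$

Now return to the original units and choose

$$\tau=l,\qquad\gamma=C_2(\varepsilon^2\mathcal N)^{1/4},\qquad\eta=3|\varepsilon|/\gamma^2,\qquad R=2(J_l/J_1)^{1/2}.$$

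Since $\mathcal N\ge1$, we have $\eta\le\eta_*$ for $C_2$ large. We may assume $\gamma\le1$, as (6) is otherwise trivial.

The second inequality in (3) implies the first with $C_0=J_l^{1/2}/\gamma$, so this $R$ is admissible. Let $n_\nu$ be the vector with components $\delta_j\nu_j/|\nu|_J$; its $\ell^1$ norm is $1$. The torus exists unless $w$ lies in the union $\mathcal B$ of the slabs

$$|w\cdot n_\nu|<\gamma|\nu|^{-l-1}\quad(\nu\ne0),\qquad\quad|w\cdot n_\nu|<t_0\quad(0<|\nu|\le K),\tag{18}$$

where $t_0=C_*\eta^2\gamma=9C_*\varepsilon^2\gamma^{-3}$ and $K=C_*\log R\le CL$.

We measure sets of $w$ with the weight $e^{-w\cdot w/4}$. The first family of slabs has measure at most $C\gamma$. For the second there are two cases.

If $J_l/J_1<|\varepsilon|^{-2l}$, then $L\le CL_\varepsilon$, and the measure is at most $Ct_0K^l\le Ct_0\mathcal N$.

If $J_l/J_1\ge|\varepsilon|^{-2l}$, choose $k<l$ such that

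$$\delta_{k+1}/\delta_k\le\vartheta=(J_l/J_1)^{-1/(2l-2)}.$$

Split $\nu=\nu'+\nu''$, with $\nu'$ supported on the first $k$ indices and $\nu''$ on the others. The modes with $\nu'=0$ give at most $CK^{l-k}$ slabs.

If $\nu'\ne0$, then $|\nu''|_J\le\vartheta K|\nu'|_J$, so $|n_\nu-n_{\nu'}|\le2\vartheta K$. All the slabs with a given $\nu'$ therefore lie in the set

$$|w\cdot n_{\nu'}|<t_0+2\vartheta K\max_j|w_j|,$$

whose measure is at most $C(t_0+\vartheta K)$. There are at most $CK^k$ choices of $\nu'$. When $l=2$, each of the two kinds of modes gives only one direction, up to sign.

Finally $\vartheta K^l\le C(J_l/J_1)^{-1/(2l)}\le C|\varepsilon|$. So in both cases $\mathcal B$ has measure at most

$$C(\gamma+t_0\mathcal N+|\varepsilon|)\le C\gamma.$$

Fix $\alpha$. Extend each component of $w\mapsto\gamma Z(\alpha;w/\gamma)$ to $\mathbb R^l$, keeping the bound $\frac12$ on its size and on its Lipschitz constant. Then $w\mapsto w+\gamma Z$ is a bijection of $\mathbb R^l$. It has Lipschitz constant at most $\frac32$ and moves points by at most $\frac12$.

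The momenta $p$ which lie on no torus above $\alpha$ belong to the image of $\mathcal B$. Their gaussian measure is therefore at most $C\gamma$. Integrating over $\alpha$ proves Theorem 2. Theorem 3 is proved in Appendix A2.

*Comments.*

The exponent $\frac12$ in (5) cannot be lowered if $h$ is to remain bounded. Take $l=2$, $J=\mathrm{diag}(1,\delta^{-2})$, and $f=\cos\alpha_1\cos\alpha_2$ (its normalization only affects constants). Two steps of the Lindstedt recursion give, for the mode $(0,2)$ of the first component,

$$h^{(2)}_{1,(0,2)}=\frac{\mathrm i\,(1-\delta^2)\,\omega_1}{16\,\omega_2\,(\omega_1^2-\omega_2^2)^2}.$$

For typical $w\in[1,2]^2$ and $\tau=2$ we may take $\gamma$ of order $1$ and $R$ of order $1/\delta$. The coefficient is then of order $R$. By Cauchy's inequality, a disk on which $|h|\le1$ has radius at most $CR^{-1/2}$. The large term is the phase shift accumulated by the fast rotator. It is removed in the second stage, which is why that stage is postponed as long as possible.

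Theorem 3 allows $J_l\to\infty$ with $f_n$ and $\varepsilon$ fixed. So for $l\ge3$ no form of (6) which is independent of the moments can tend to zero with $\varepsilon$. The exact threshold refers to the whole ball $\|f\|_\xi\le1$; for one given potential it may be larger.

I do not claim that the exponent $\frac14$ in (6) is optimal for large $L$, nor that the terms containing $L_\varepsilon$ are needed. The proof uses the assumption that $J$ is diagonal, through the ordering of the angles by speed.

## Appendix A1: Proof of the Lemma.

Put $W=w+g$ and $X=W\cdot D=\partial_\omega+g\cdot D$. Let $\Pi$ be the projection on the modes $0<|\nu|\le K$. Define

$$\mathcal S_i=\{\nu\ne0:\nu_1=\dots=\nu_i=0\}\ \text{ in case (I)},\qquad\mathcal S_i=\emptyset\ \text{ in case (II)}.$$

Let $\Pi'$ act on vector functions by keeping, in the $i$-th component, the modes with $|\nu|\le K$ and $\nu\notin\mathcal S_i$. The zero mode is among those kept.

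We look for $u=\Pi u$, for $y=\Pi'y$ with zero mean, and for $\bar z$, such that

$$\Pi(a+g\cdot\bar z+Xu)=0,\qquad\Pi'F=0,\qquad F=b+Qz+(v\cdot\partial)g-Xy.\tag{A1.1}$$

This is a finite linear system.

In case (II) it is solved by

$$u=-\partial_\omega^{-1}\Pi a,\qquad\bar z=-\langle Q\rangle^{-1}\langle b+QDu\rangle,\qquad y=\partial_\omega^{-1}\Pi(b+Qz).$$

In case (I) let $\Lambda$ be the maximum of $|\nu|_J/|\omega\cdot\nu|$ over $0<|\nu|\le K$, so that $\Lambda\|g\|'_s\le\frac1{20}$. A mode of $y_i$ has $\nu_j\ne0$ for some $j\le i$. Hence $\delta_i\le|\nu|_J$ for such a mode. For every width $r\le s$ we get

$$\|Du\|_r\le\Lambda\|\partial_\omega u\|_r,\qquad\|Dy\|_r,\ \|v\|_r\le\Lambda\|\partial_\omega y\|_r.\tag{A1.2}$$

The same inequalities hold with $C\sigma^{-\kappa}$ in place of $\Lambda$, if the width on the left is reduced by $\sigma$.

In particular $\|g\cdot Du\|_r\le\frac1{20}\|\partial_\omega u\|_r$. So $\Pi X$ is invertible on the range of $\Pi$, and $\|\partial_\omega u\|_r\le2\|\Pi Xu\|_r$.

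Write $u=u^0+u^1$, where $\Pi Xu^0=-\Pi a$ and $\Pi Xu^1=-\Pi(g\cdot\bar z)$. Then

$$\|Du^0\|_{s-\sigma}\le C\sigma^{-\kappa}\zeta,\qquad\|Du^1\|_s\le2\Lambda\|g\|_s|\bar z|\le|\bar z|/10.$$

Take $Y=\bar z-\partial_\omega y$ as the remaining unknown. It ranges over the image of $\Pi'$, and $\|Y\|=|\bar z|+\|\partial_\omega y\|$. We have

$$F=b+QDu^0+Y+\big[(Q-1)\bar z+QDu^1+(v\cdot\partial)g-(g\cdot D)y\big].$$

The bracket is linear in $Y$. By (A1.2) its norm is at most

$$\big(\tfrac14+\tfrac18\big)|\bar z|+\tfrac1{10}\|\partial_\omega y\|\le\tfrac12\|Y\|.$$

Hence $\Pi'F=0$ has a unique solution, and $\|Y\|_{s-\sigma}\le C\sigma^{-\kappa}\zeta$.

In both cases the solution is holomorphic in parameters and real for real data. Moreover the quantities

$$\|z\|_{s-\sigma},\quad\|Xu\|_s,\quad\|Xy\|_{s-\sigma},\quad\|F\|_{s-\sigma},\quad\|v\|_{s-2\sigma},\quad\|Dy\|_{s-2\sigma}\tag{A1.3}$$

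are at most $C(\rho/\sigma)^C\zeta$. For $C_1,q$ large this gives $\|v\|_{s-2\sigma}\le\sigma$ and $\|Dy\|_{s-2\sigma}\le\frac12$.

Let $\Delta_i$ be the part of $F_i$ with modes in $\mathcal S_i$, and put $g^+=g+\Delta$. Then $F-\Delta$ has only modes with $|\nu|>K$.

If $g=b=0$ and $Q=1$, the solution is $\bar z=0$, $y=\partial_\omega^{-1}Du^0$. This $y$ is admissible, because the modes of $D_iu^0$ have $\nu_i\ne0$. Thus $F=0$ and $g^+=0$.

We now substitute (10) into (9). Since $MW=W+Xy$,

$$M^{-1}(w+g\circ\Phi+b\circ\Phi)=W+N,\qquad N=M^{-1}(g\circ\Phi-g+b\circ\Phi-Xy).$$

The new coefficients are $Q^+=M^{-1}(Q\circ\Phi)M^{-T}$ and

$$\begin{aligned}b^+&=N+Q^+z-\Delta\\&=(F-\Delta)-(Dy)N+\big[g\circ\Phi-g-(v\cdot\partial)g\big]+(b\circ\Phi-b)+(Q^+-Q)z,\\a^+&=(R_0-\langle R_0\rangle)+(a\circ\Phi-a)+N\cdot z+\tfrac12Q^+z\cdot z.\end{aligned}$$

Here $R_0=a+g\cdot\bar z+Xu$, and the constant $w\cdot\bar z+\langle R_0\rangle$ has been added to $E$.

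The terms $F-\Delta$ and $R_0-\langle R_0\rangle$ have only modes with $|\nu|>K$. By (A1.3) their norms at width $s-2\sigma$ are at most $C(\rho/\sigma)^C\zeta e^{-K\sigma}$.

Expanding $e^{\mathrm i\nu\cdot v}$ gives, for any function $G$ and with $\|v\|=\|v\|_{s-2\sigma}$,

$$\|G\circ\Phi-G\|_{s-2\sigma}\le\frac{\|v\|}\sigma\|G\|_s,\qquad\|G\circ\Phi-G-(v\cdot\partial)G\|_{s-2\sigma}\le\frac{\|v\|^2}{\sigma^2}\|G\|_s.$$

So $N$ and $Q^+-Q$ are bounded by $C(\rho/\sigma)^C\zeta$. All the remaining terms of $a^+,b^+$ are bounded by $C(\rho/\sigma)^C\zeta^2$. One more loss of width $\sigma$ bounds $\partial v$ and $\|\Delta\|'$, and (11) follows. No upper bound on $w$ has been used.

## Appendix A2: Absence of invariant graphs.

The notation here is independent of that used in the iteration. Write

$$x=(\alpha_1,\dots,\alpha_d),\qquad\theta=\alpha_l,\qquad\delta=\delta_l\le\mu^4,\qquad F(x)=\prod_{j\le d}F_n(\alpha_j).$$

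A prime on a vector denotes its components $2,\dots,d$. Recall that $F_n\ge0$, and that $F_n(t)\le\pi^2/(nt^2)$ for $|t|\le\pi$.

Fix $\gamma>0$ such that the set $\{|p_1|\ge\gamma,\ |p|\le1/\gamma\}$ has probability at least $1-\varrho/2$. By the symmetry $p\to-p$ it suffices to study its part $\mathcal R$ where $p_1\ge\gamma$.

Constants may now depend on $\gamma$. We take $M_0$ large, so that $\varepsilon$ is small and $n$ is large. We write $X\lesssim Y$ for $|X|\le n^CY$. Since $\mu$ is exponentially small in $n$, the factors $n^C$ and $1/\varepsilon\le n^{d/2}$ are negligible compared with any negative power of $\mu$.

*1) Adiabatic invariance along a graph.* Consider the pendulum with potential $\lambda\cos\alpha_1$, where $|\lambda|\le\varepsilon$, and let $\gamma/2\le I\le C$. Let $P(\alpha_1;I,\lambda)>0$ be the momentum on the rotation with action $\langle P\rangle=I$. Its frequency is $\Omega=\langle1/P\rangle^{-1}$.

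Write $P=v(1-2t\cos\alpha_1)^{1/2}$, with $t=\lambda/v^2$. Then $I=v(1-\frac14t^2+O(t^4))$ and $\Omega=v(1-\frac34t^2+O(t^4))$. Hence

$$\Omega(I,\lambda)=I-\frac{\lambda^2}{2I^3}+O(\lambda^4),\qquad P=I+O(\varepsilon),\qquad\partial_IP=1+O(\varepsilon).\tag{A2.1}$$

Consider an invariant Lagrangian graph which meets $\mathcal R$. It has the form $p=\bar p+Du$, with $\bar p$ constant and $u\in C^3(\mathbb T^l)$. The hamiltonian is constant on it, so $|p|\le C$ there.

Apply $D_j^2$ to the identity $H=\mathrm{const}$:

$$p\cdot D(D_j^2u)+\sum_i(D_iD_ju)^2+\varepsilon D_j^2f=0.$$

The first term vanishes at the maximum and at the minimum of $D_j^2u$. Hence $\sup|D_j^2u|^2\le\varepsilon\sup|D_j^2f|$. Since $\partial_ju$ vanishes somewhere on each circle in the direction $j$, we obtain

$$|\partial_1u|\le C\varepsilon^{1/2},\qquad\partial_ju,\ \partial_j^2u\lesssim\mu^{1/2}\quad(2\le j\le d),\qquad|D_l^2u|\le\delta.\tag{A2.2}$$

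In particular $\bar p_1\ge\gamma/2$, and $p_1\ge\gamma/2$ on the whole graph.

For any $x,\tilde x$, the function $t\mapsto u(x,\delta t)-u(\tilde x,\delta t)$ is bounded by $C$, and its second derivative is bounded by $2\delta$. Its first derivative is therefore at most $C\delta^{1/2}\le C\mu^2$. Thus $p_l$ is constant up to $O(\mu^2)$ on each slice $\theta=\mathrm{const}$.

Fix a slice and put $\lambda=\varepsilon a_0\cos\theta$. Write

$$(p_1,\dots,p_d)=V+\partial U,\qquad V=\big(P(\alpha_1;\bar p_1,\lambda),\,\bar p'\big).$$

Here $U$ is a function on $\mathbb T^d$ which differs from $u$ by a function of $\alpha_1$. The constancy of $H$ gives, for some constant $k$,

$$V\cdot\partial U+\tfrac12\partial U\cdot\partial U+\varepsilon\mu F=k+O(\mu^2).\tag{A2.3}$$

Evaluating at a critical point of $U$ shows that $k\lesssim\mu$. Then (A2.2) and (A2.3) give $(p_1+P)\partial_1U\lesssim\mu^{1/2}$. Consequently

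$$\partial U\lesssim\mu^{1/2},\qquad V\cdot\partial U\lesssim\mu.\tag{A2.4}$$

*2) A graph cannot cross a resonance.* Put $N=\mu^{-1/(16d)}$ and $K=\lfloor c_0n\rfloor$, where $c_0<1$ is a small constant depending only on $d$. Suppose that

$$|\bar p'\cdot m'|\ge\mu^{1/4}\qquad\text{for }m'\in\mathbb Z^{d-1},\ 0<|m'|\le N^2.\tag{A2.5}$$

Let $\varpi=(\Omega(\bar p_1,\lambda),\bar p')$. *We claim that on no slice can $\varpi\cdot\nu=0$ hold with $\nu\in\mathbb Z^d$, $\nu_1\ne0$ and $\max_j|\nu_j|\le K$.*

Suppose that it does. We may take $\nu$ primitive, and necessarily $\nu'\ne0$. Introduce the angles

$$\varphi_1=\Omega\int_0^{\alpha_1}\frac{d\alpha}P,\qquad\varphi_j=\alpha_j\quad(2\le j\le d).$$

Then $V\cdot\partial_x=\varpi\cdot\partial_\varphi$ and $\frac12\le d\varphi_1/d\alpha_1\le2$. Fourier coefficients and means now refer to $\varphi$.

Put $\chi=\nu\cdot\varphi$. Averaging over the level sets of $\chi$ is the projection on the modes in $\mathbb Z\nu$. Let $S(\chi)$ be the average of $U$. We first show that

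$$\|\partial_\varphi(U-S)\|_{L^2}\lesssim\mu^{1/2}/N.\tag{A2.6}$$

Let $G=\varpi\cdot\partial_\varphi U$, so that $G\lesssim\mu$. Since $\Omega\ge\gamma/4$, we have

$$|m||U_m|\le C\big(|G_m|+|m'||U_m|\big).$$

It suffices to bound the $\ell^2$ norm of $|m'||U_m|$ over $m\notin\mathbb Z\nu$.

By the bound on $\partial_j^2u$ in (A2.2), the modes with $|m'|>N$ contribute $\lesssim\mu^{1/2}/N$.

If $|m'|\le N$, then either $|\varpi\cdot m|\ge1$ or $|m_1|\le CN$. In the latter case

$$\nu_1\,\varpi\cdot m=\bar p'\cdot(\nu_1m'-m_1\nu').$$

The integer vector on the right is nonzero, because $m\notin\mathbb Z\nu$ and $\nu$ is primitive. Its length is at most $CnN\le N^2$. So (A2.5) gives $|\varpi\cdot m|\ge\mu^{1/4}/n$. These modes contribute $\lesssim N\mu^{3/4}\le\mu^{1/2}/N$, and (A2.6) follows.

Now average (A2.3) over the level sets of $\chi$. The first term has zero average, because $\varpi\cdot\nu=0$. Using (A2.4) and (A2.6) we find

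$$\tfrac12W(\chi)\,\dot S(\chi)^2+\varepsilon\mu\bar F(\chi)=k+r(\chi),\qquad\langle|r|\rangle\lesssim\mu/N.\tag{A2.7}$$

Here the dot is $d/d\chi$, and $\bar F$ and $W$ are the averages of $F$ and of $\partial_x\chi\cdot\partial_x\chi$. If $b$ is the euclidean length of $\nu$, then $b^2/4\le W\le4b^2$.

For $j\ge2$ the average of $\partial_j^2U$ is $\nu_j^2\ddot S$. Since $\nu'\ne0$, we get $\dot S,\ddot S\lesssim\mu^{1/2}$.

We have $\bar F\ge0$ and $\langle\bar F\rangle\ge\frac12$. Furthermore $\bar F$ is the convolution of the images of the measures $F_n\,d\varphi_j/2\pi$ under the maps $\varphi_j\mapsto\nu_j\varphi_j$. Each image has mass at most $2$.

If $\nu_j=0$, the image is concentrated at $0$. Otherwise its density at $t\in[-\pi,\pi]$ is at most

$$\frac1{|\nu_j|}\sum_{i\in\mathbb Z}\frac{C\nu_j^2}{n(t+2\pi i)^2}\le\frac{CK}{nt^2},$$

with $C$ an absolute constant.

Let $\Gamma$ be the arc $|\chi|\le\frac1{100}$. If a sum of $d$ angles lies outside $\Gamma$, one of them is at distance at least $\frac1{100d}$ from $0$. Hence $\bar F\le\frac1{12}$ outside $\Gamma$, provided $c_0$ is small.

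Taking the mean of (A2.7) gives $k\ge\varepsilon\mu/3$. Outside $\Gamma$ we therefore have

$$2b^2\dot S^2\ge\tfrac34k-|r|.$$

In fact $2b^2\dot S^2\ge k/4$ at every point outside $\Gamma$. To see this, note that the left side has Lipschitz constant $\lesssim\mu$. If it were below $k/4$ at one point, it would stay below $k/2$ on an arc of length $n^{-C}$ outside $\Gamma$. On that arc $|r|\ge k/4$, which contradicts the bound on $\langle|r|\rangle$.

So $\dot S$ has a constant sign on the complement of $\Gamma$, and $|\dot S|\ge k^{1/2}/(3b)$ there. This gives

$$\Big|\int_{\Gamma^c}\dot S\,d\chi\Big|>2k^{1/2}/b.$$

On the other hand (A2.7) gives $\frac18b^2\int_0^{2\pi}\dot S^2d\chi\le8k$. By Schwarz's inequality,

$$\Big|\int_\Gamma\dot S\,d\chi\Big|\le\frac{8k^{1/2}}{b\sqrt{50}}<2k^{1/2}/b.$$

The two integrals must cancel, since $S$ is periodic. This contradiction proves the claim.

*3) A graph through a typical point would cross a resonance.* At a point of $\mathcal R$ define $I$ by $p_1=P(\alpha_1;I,\varepsilon a_0\cos\theta)$, and put

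$$\Delta(I)=\frac{a_0^2\varepsilon^2}{6I^3},\qquad w=\big(I-\Delta(I),\,p'\big)\in\mathbb R^d.$$

For fixed $\alpha$ and $p_l$, the map $(p_1,p')\mapsto w$ is injective, with jacobian between $\frac12$ and $2$. Also $|w|\le C$.

By the box principle there is a constant $C_3$ such that every such $w$ admits a $\nu\in\mathbb Z^d$ with

$$0<\max_j|\nu_j|\le K,\qquad|w\cdot\nu|\le C_3K^{1-d}.\tag{A2.8}$$

Let $0<\varsigma<1$. Call $w$ *exceptional* in either of two cases:

* (A2.8) has a solution with $|\nu_1|\le\varsigma K$;
* $|w'\cdot m'|<2\mu^{1/4}$ for some integer vector $m'$ with $0<|m'|\le N^2$.

For each $\nu$, condition (A2.8) selects a set of bounded $w$ of measure at most

$$CK^{1-d}/|\nu|\le CK^{1-d}(1+|\nu_1|)^{-1/2}(1+|\nu_2|)^{-1/2}.$$

Summing over $\nu$ and $m'$, the exceptional set has measure at most

$$C(\varsigma+K^{-1})^{1/2}+CN^{2d}\mu^{1/4},\qquad\text{where }N^{2d}\mu^{1/4}=\mu^{1/8}.$$

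Fix $\varsigma$ small, and then take $M_0$ large. The points of $\mathcal R$ with exceptional $w$ then have probability at most $\varrho/4$.

Suppose that an invariant graph passes through a nonexceptional point of $\mathcal R$. By (A2.1) and (A2.4),

$$(I,p')-(\bar p_1,\bar p')\lesssim\mu^{1/2}.$$

Hence (A2.5) holds. Take $\nu$ as in (A2.8); it has $|\nu_1|>\varsigma K$. The number $\Omega_*=-\bar p'\cdot\nu'/\nu_1$ satisfies

$$\big|\Omega_*-\bar p_1+\Delta(\bar p_1)\big|\le C_3\varsigma^{-1}K^{-d}+n^C\mu^{1/2}<\Delta(\bar p_1).$$

The last inequality holds for $M_0$ large, because $\Delta(\bar p_1)\ge c\varepsilon^2\ge cM_0^2n^{-d}$.

By (A2.1), as $\theta$ goes from $\pi/2$ to $0$, the frequency $\Omega(\bar p_1,\varepsilon a_0\cos\theta)$ covers the interval $[\bar p_1-2\Delta(\bar p_1),\,\bar p_1]$. So it equals $\Omega_*$ on some slice. On that slice $\varpi\cdot\nu=0$, which contradicts 2).

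Thus all the invariant graphs lie in a set of probability at most $\varrho/2+2\cdot\varrho/4=\varrho$. This proves Theorem 3.

## References

[A] Arnold, V.: *Small denominators and problems of stability of motion in classical and celestial mechanics*, Russian Mathematical Surveys, 18:6, 85–191, 1963.

[B] Bessi, U.: *An analytic counterexample to the KAM theorem*, Ergodic Theory and Dynamical Systems, 20, 317–333, 2000.

[CGP] Corsi, L., Gentile, G., Procesi, M.: *Maximal tori in infinite-dimensional Hamiltonian systems: a Renormalization Group approach*, arXiv:2404.09025.

[CP] Chierchia, L., Pinzari, G.: *Properly-degenerate KAM theory (following V. I. Arnold)*, Discrete and Continuous Dynamical Systems S, 3, 545–578, 2010.

[CW] Cheng, C.-Q., Wang, L.: *Destruction of Lagrangian torus for positive definite Hamiltonian systems*, arXiv:1211.6480.

[DFP] Dolgopyat, D., Fayad, B., Paradela, J.: *Kolmogorov invariant torus theorem for weakly interacting particles I: Full dimensional tori*, arXiv:2605.15928.

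[E] Eliasson, L. H.: *Absolutely convergent series expansions for quasi periodic motions*, Mathematical Physics Electronic Journal, 2, 1996 (Stockholm report, 1988).

[G] Gallavotti, G.: *Twistless KAM tori*, Communications in Mathematical Physics, 164, 145–156, 1994; arXiv:chao-dyn/9306003.

[GG] Gallavotti, G., Gentile, G.: *Majorant series convergence for twistless KAM tori*, Ergodic Theory and Dynamical Systems, 15, 857–869, 1995.

[GGM] Gallavotti, G., Gentile, G., Mastropietro, V.: *Hamilton-Jacobi equation, heteroclinic chains and Arnol'd diffusion in three time scales systems*, arXiv:chao-dyn/9801004.

[GM] Gentile, G., Mastropietro, V.: *Methods for the analysis of the Lindstedt series for KAM tori and renormalizability in classical mechanics*, Reviews in Mathematical Physics, 8, 393–444, 1996.

[HLY] Han, Y., Li, Y., Yi, Y.: *Invariant tori in Hamiltonian systems with high order proper degeneracy*, Annales Henri Poincaré, 10, 1419–1436, 2010.

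[K] Kolmogorov, A. N.: *On the preservation of conditionally periodic motions*, Doklady Akademii Nauk SSSR, 98, 527–530, 1954.

[Ma] Mather, J.: *Destruction of invariant circles*, Ergodic Theory and Dynamical Systems, 8*, 199–214, 1988.

[N1] Neishtadt, A.: *Estimates in the Kolmogorov theorem on conservation of conditionally periodic motions*, Journal of Applied Mathematics and Mechanics, 45, 766–772, 1981.

[N2] Neishtadt, A.: *The separation of motions in systems with rapidly rotating phase*, Journal of Applied Mathematics and Mechanics, 48, 133–139, 1984.

[NV] Neishtadt, A., Vasiliev, A.: *Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems*, arXiv:nlin/0511050.

[P] Pöschel, J.: *Integrability of Hamiltonian systems on Cantor sets*, Communications on Pure and Applied Mathematics, 35, 653–696, 1982.

[QLY] Qian, W., Li, Y., Yang, X.: *The multi-scale KAM persistence without a scaling order for Hamiltonian systems*, arXiv:2505.05369.

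[T] Thirring, W.: *A Course in Mathematical Physics*, vol. 1, Springer.
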